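\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Quantization of the Coupling of the Number Scaling Gauge Field to Local Dirac Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the complex numbers at different space time points may differ by scale factors, the covariant derivative acquires a real gauge field $A$. It has been proposed that $A$ is a gauge boson, with optional mass and a very small coupling constant $g$. Whether $A$ must be integrable was left open. Here $A$ is an external field, and one requires only a nonzero Dirac field that acts on a Hilbert space and anticommutes with its adjoint at spacelike separation. Canonical anticommutation relations are not assumed. It is proved that if $A$ is not integrable, then $g$ is quantized: it is an integer multiple of a positive number that depends only on $A$. For a Coulomb potential $q/r$, $2gq$ must be an integer. For the wave packets and the Yukawa potential of a massive boson, $g$ must vanish. Nonintegrable fields are not excluded altogether. An exact local quantum field is constructed in a smoothed Coulomb potential with $2gq=\pm1$, the smallest nonzero values allowed.
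\end{abstract}

\section{Introduction}

Gauge theories compare vectors at neighboring points by means of a connection. Benioff \cite{B1} extended this comparison to the scalars. He assigned a complex number structure to each point and let neighboring structures differ by a real factor $e^{A_\mu dx^\mu}$. In the Abelian case the covariant derivative becomes
\begin{equation}\label{cov}
D_\mu=\partial_\mu+gA_\mu+ig_I\Gamma_\mu ,
\end{equation}
where $\Gamma$ is the photon field. He concluded that $A$ is a gauge boson that may have mass, and that agreement with QED requires $g$ to be very small. The physical nature of $A$ and its integrability were the main problems left open. Here $A$ is called nonintegrable if $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ is not identically zero.

In later work \cite{B2,B3} $A$ is assumed to be a gradient, and \cite{B3} leaves the nonintegrable case for the future. Sen and Leifer \cite{SL1,SL2} have recently proposed a nonintegrable scale field with a very small coupling. They replace the Born rule by a rule that depends on pilot wave trajectories.

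The difficulty with Eq.~\ref{cov} is that $\int\psi^\dagger\psi\,d^3x$ is not conserved. This alone does not exclude $A$, since a non-Hermitian equation may conserve another scalar product \cite{SGH}. Such products have been found for an imaginary vector potential on a circle \cite{Kr} and, to first order in the charge, for QED with an imaginary charge \cite{PT}. The question is whether any scalar product is compatible with locality.

To answer it, call $g$ \emph{admissible} for $A$ if the Dirac equation has a nonzero operator solution, on some Hilbert space, that anticommutes with its adjoint at spacelike separation. The fermion mass and the $U(n)$ gauge fields are arbitrary. A precise definition is given in Section \ref{LQF}. With $r=|\mathbf x|$, the results are as follows.

\medskip\noindent
\textbf{Result 1.} \emph{For each smooth nonintegrable $A$ there is a number $g_0>0$ such that every admissible $g$ is an integer multiple of $g_0$. For the Coulomb potentials
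\begin{equation}\label{coul}
A_0=\frac{q}{\sqrt{R^2+r^2}},\qquad A_j=0,\qquad q\neq0,\quad R\geq0,
\end{equation}
every admissible $g$ satisfies}
\begin{equation}\label{quant}
2gq\in\mathbb Z .
\end{equation}

\noindent
\textbf{Result 2.} \emph{No $g\neq0$ is admissible if $F$ is nonzero and extends to an entire function on $\mathbb C^4$. The same holds for the Yukawa potential $A_0=qe^{-\kappa r}/r$, $A_j=0$, with $q\neq0$ and $\kappa>0$.}

\medskip\noindent
\textbf{Result 3.} \emph{For Eq.~\ref{coul} with $R>0$, the values $2gq=\pm1$ are admissible on all of space time, with a massless Dirac field. For a Dirac field of any mass there is, on a bounded region, a nonintegrable $A$ with an admissible $g\neq0$.}
\medskip

Thus, for a given nonintegrable field, a sufficiently small admissible coupling is exactly zero. Eq.~\ref{quant} has the form of Dirac's monopole condition \cite{Dirac}, although its origin is different. Result 2 covers plane waves and wave packets of bounded momentum. Result 3 shows that locality and unitarity do not force integrability, and that the least nonzero value in Eq.~\ref{quant} is attained.

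Section \ref{LQF} derives a transport equation from the existence of a local field. Results 1, 2 and 3 are proved in Sections \ref{QC}, \ref{MB} and \ref{NF}. Section \ref{D} discusses the consequences and some open questions.

\section{Local Quantum Fields}\label{LQF}

Let $M$ be a connected open subset of Minkowski space on which $A$ is smooth and real. The Dirac equation for an $n$ component multiplet is
\begin{equation}\label{K}
i\partial_t\psi=K\psi,\qquad K=-i\alpha_j\partial_j+V-igB,\qquad B=A_0+\alpha_jA_j .
\end{equation}
The $\alpha_j=\gamma^0\gamma^j$ are Hermitian, with $\{\alpha_j,\alpha_l\}=2\delta_{jl}$. The term $V(x)$ may be any smooth Hermitian $4n\times4n$ matrix. It contains the mass and the $U(n)$ gauge fields. If the scale factor is complex, as in \cite{B2}, its phase also goes into $V$. A dagger on a differential operator denotes the formal adjoint for $\langle f,f'\rangle=\int f^\dagger f'd^3x$.

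A \emph{local quantum field} assigns an operator $\psi(G)$ on a Hilbert space, antilinearly, to each test function $G\in C_0^\infty(M,\mathbb C^{4n})$. These operators and their adjoints $\psi(G)^*$ have a common invariant dense domain, on which their matrix elements are distributions. The requirements are:
\begin{enumerate}
\item $\psi((i\partial_t-K^\dagger)G)=0$ for all $G$. This is Eq.~\ref{K}.
\item $\{\psi(G),\psi(G')^*\}=0$ if $G$ and $G'$ have spacelike separated supports.
\item Not all $\psi(G)$ vanish.
\end{enumerate}
The constant $g$ is admissible if such a field exists for some $n$ and $V$. No vacuum, symmetry, or form of the anticommutator is assumed.

If $gA=\partial\varphi$, multiplication by $e^{\varphi}$ turns these fields into those for $g=0$, and conversely. A gradient therefore places no restriction on $g$, and it can be removed from Eq.~\ref{K}.

\subsection{The Equal Time Anticommutator}

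Choose a vector $\Phi$ in the domain that is not annihilated by all $\psi(G)$, and set
\[
S(G,G')=(\Phi,\{\psi(G),\psi(G')^*\}\Phi).
\]
Then $S(G,G)=\|\psi(G)\Phi\|^2+\|\psi(G)^*\Phi\|^2$. By the kernel theorem, $S$ is a nonzero matrix distribution $S(x,x')$ of positive type. It solves Eq.~\ref{K} in $x$ and the conjugate equation in $x'$.

The Dirac operator is elliptic off the null cone. So at each point of the wave front set of $S$, both covectors are null or zero. In particular they cannot both be purely temporal. It follows that $S$ is a smooth function of $t,t'$ with values in the distributions of $\mathbf x,\mathbf x'$ \cite[Sections 8.2, 8.3]{Ho}.

Let $\Theta$ be the restriction of $S$ to $t=t'$. It is nonnegative for each $t$. It is not zero, as otherwise the Schwarz inequality would give $S=0$. By requirement 2, it is supported on $\mathbf x=\mathbf x'$. Hence it is the kernel of a spatial differential operator, of locally finite order, whose coefficients are distributions on $M$ \cite[Theorem 2.3.5]{Ho}. The field equation gives
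\begin{equation}\label{Th}
i\partial_t\Theta=K\Theta-\Theta K^\dagger .
\end{equation}

Let $M'$ be a connected open set, with compact closure in $M$, on which $\Theta\neq0$. It can be chosen to contain any given point. On $M'$ write
\[
\Theta=\sum_{|\beta|\leq k}T_\beta(x)(-i\partial)^\beta,\qquad
\theta(x,\xi)=\sum_{|\beta|=k}T_\beta(x)\xi^\beta\neq0 .
\]
Apply positivity to $\chi(x)e^{is\xi\cdot\mathbf x}v$, where $\chi$ is a test function and $v$ a constant vector. Integrate over $t$, divide by $s^k$, and let $s\to\infty$. This shows that $v^\dagger\theta v$ is nonnegative on every $|\chi|^2$. If ${\rm tr}\,\theta$ vanished, all these numbers would be zero, and polarization would give $\theta=0$. Thus ${\rm tr}\,\theta\neq0$.

\subsection{Transport along Light Rays}

Put $h=\alpha_j\xi_j$, and let $\theta'$ be the part of order $k-1$ in the symbol of $\Theta$. The terms of orders $k+1$ and $k$ in Eq.~\ref{Th} are
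\begin{equation}\label{sym}
[h,\theta]=0,\qquad
i\partial_t\theta=-i\alpha_j\partial_j\theta+[h,\theta']+[V,\theta]-ig\{B,\theta\}.
\end{equation}
For a null vector $p=(E,\xi)$ define
\[
P=E+h,\qquad u(x,p)={\rm tr}(P\theta).
\]
This is a homogeneous polynomial in $p$ of degree $k+1$. It is not zero on the cone, since $u(x,E,\xi)-u(x,-E,\xi)=2E\,{\rm tr}\,\theta$.

On the cone $P^2=2EP$ and $P\alpha_jP=2\xi_jP$. So any matrix $X$ that commutes with $h$ satisfies
\[
E\,{\rm tr}(P\alpha_jX)=\xi_j\,{\rm tr}(PX).
\]
Multiply the second of Eqs.~\ref{sym} by $EP$ and take the trace. Both commutators drop out, because $P$ commutes with $h$ and $\theta$. One obtains
\begin{equation}\label{tr}
p^\mu(\partial_\mu+\lambda A_\mu)u(x,p)=0\quad\mbox{for null }p,\qquad\lambda=2g .
\end{equation}
All dependence on $V$ has disappeared.

Polynomial solutions of equations of this type are known as relative, or generalized, Killing tensors \cite{AHT,Kru}. Eq.~\ref{tr} is the null cone version. Two of its properties are needed; see \cite{Kru} for the related finite type property.

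First, \emph{$u$ is smooth, and it is real analytic where $A$ is.} The homogeneous polynomials of a fixed degree on the cone form a finite dimensional space. The symbol of Eq.~\ref{tr} is multiplication by a nonzero linear form $\eta_\mu p^\mu$, which is injective. Composition with the adjoint gives an elliptic system, and elliptic regularity applies \cite{MN}.

Second, \emph{the Taylor series of $u$ is nonzero at every point of $M'$.} Suppose it vanishes at $x_0$, and let $y=x_0+p_0$ with $p_0$ small, null and nonzero. Integration along a ray gives
\[
u(y,p)=\exp\Big(-\lambda\int_0^1p^\mu A_\mu(y-sp)\,ds\Big)\,u(y-p,p).
\]
The right side vanishes to infinite order at $p=p_0$, so $u(y,\cdot)=0$. Every ray through a nearby point inside the light cone of $x_0$ meets that cone. Hence $u$ vanishes on an open set.

Now let a point be joined to this open set by a null segment in $M'$. For each nearby point an open set of null directions leads to the same set, so $u$ vanishes there too. Any two points of $M'$ are joined by a chain of null segments. This gives $u=0$, a contradiction.

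The case in which $\Theta$ contains no derivatives can be settled at once. Then $\theta$ commutes with each $\alpha_j$, so ${\rm tr}(\alpha_j\theta)=0$ and $u=E\,{\rm tr}\,\theta$. Eq.~\ref{tr} gives $(\partial_\mu+2gA_\mu){\rm tr}\,\theta=0$, and $gA$ is a gradient. The rest of the paper allows $\Theta$ to have any order.

\section{Quantization of the Coupling Constant}\label{QC}

Fix a point $x_0$ with $F(x_0)\neq0$. Let $\Lambda$ be the set of real $\lambda$ for which Eq.~\ref{tr} has a solution, nonzero on the cone and of any degree in $p$, whose coefficients are formal power series at $x_0$. By Section \ref{LQF}, $2g\in\Lambda$ for every admissible $g$. The following will be proved.

\medskip\noindent
\emph{If there is a nonzero solution of degree $d$ for some $\lambda_1\neq0$, then there is an integer $d'$, with $1\leq d'\leq d$, such that}
\begin{equation}\label{Lam}
\Lambda\subset(\lambda_1/d')\,\mathbb Z .
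\end{equation}

\subsection{Restriction to Null Planes}\label{NP}

Since Eq.~\ref{tr} is polynomial in $p$, it holds for complex null vectors as well. Take
\begin{equation}\label{ab}
p=a+zb,\qquad a=(1,w,iw,1),\qquad b=(w,1,-i,-w).
\end{equation}
This vector is null for all complex $z,w$. The choice $w=\bar z$ gives a dense set of real null directions. So $u(x,a+zb)$ is a nonzero polynomial in $z,w$.

Write $A_a=A_\mu a^\mu$, $A_b=A_\mu b^\mu$ and $F_{ab}=F_{\mu\nu}a^\mu b^\nu$. One finds
\begin{equation}\label{Fab}
F_{ab}=(1-w^2)(F_{01}+iF_{23})-i(1+w^2)(F_{02}+iF_{31})-2w(F_{03}+iF_{12}).
\end{equation}
As $F(x_0)$ is real and nonzero, there is a value $w_0$ for which $F_{ab}(x_0)\neq0$. The same $w_0$ is used for all $\lambda$.

Let $U(x,z)$ be the first nonzero coefficient in the expansion of $u$ in powers of $w-w_0$. From now on $w=w_0$. With $\delta_1=a^\mu\partial_\mu$ and $\delta_2=b^\mu\partial_\mu$, Eq.~\ref{tr} gives
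\begin{equation}\label{U}
(\delta_1+z\delta_2)U+\lambda(A_a+zA_b)U=0 .
\end{equation}

Let $\mathbb K$ be an algebraic closure of the fraction field of the formal power series at $x_0$. The derivations $\delta_1,\delta_2$ extend uniquely to $\mathbb K$, and the extensions commute. Factor $U$ over $\mathbb K$ as
\[
U=U_*Q,\qquad Q=\prod_\zeta(z-\zeta)^{c(\zeta)},
\]
where $U_*$ is the leading coefficient and $c(\zeta)$ is the multiplicity of the root $\zeta$.

Divide Eq.~\ref{U} by $U$. The residue at $z=\zeta$ must vanish, so each root satisfies the Burgers equation
\begin{equation}\label{Bur}
\delta_1\zeta+\zeta\,\delta_2\zeta=0 .
\end{equation}
Define $s_j=\sum c(\zeta)\zeta^j$. Eq.~\ref{Bur} gives
\begin{equation}\label{Q}
(\delta_1+z\delta_2)Q=-(\delta_2s_1)\,Q .
\end{equation}
What remains of Eq.~\ref{U} is
\[
\lambda A_a=\delta_2s_1-\frac{\delta_1U_*}{U_*},\qquad
\lambda A_b=-\frac{\delta_2U_*}{U_*}.
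\]
Taking the curl gives
\begin{equation}\label{key}
\lambda F_{ab}=-\delta_2^2s_1=-\delta_2^2\sum_\zeta c(\zeta)\,\zeta .
\end{equation}
The multiplicities on the right are integers. They are the source of the quantization.

\subsection{Linear Relations between Roots}

To compare two values of $\lambda$ one needs all linear relations among the elements $\delta_2^2\zeta$. These are given by a weighted form of the converse of Abel's theorem. The use of Eq.~\ref{Bur} and power sums for this purpose is known \cite{Wood,HP}. A proof for formal series and arbitrary weights is included here.

Let $\mathbb K_0$ be the kernel of $\delta_2$, and put $y=x^1-x_0^1$. Then $\delta_2y=1$, so $y$ is transcendental over $\mathbb K_0$. By induction, the kernel of $\delta_2^{j+1}$ consists of the polynomials in $y$ over $\mathbb K_0$ of degree at most $j$. Set $\mathbb L=\mathbb K_0(y)$.

Call a finite subset of $\mathbb K$ \emph{complete} if it consists of all conjugates of an element algebraic over $\mathbb L$, and its sum is annihilated by $\delta_2^2$. Distinct complete sets are disjoint.

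\medskip\noindent
\emph{Let $c$ be a complex valued function supported on finitely many solutions of Eq.~\ref{Bur}. Then $\delta_2^2\sum c(\zeta)\zeta=0$ if and only if $c$ is a linear combination of indicator functions of complete sets.}
\medskip

The ``if'' part follows from the definition. For the converse, define $s_j$ as before. Eq.~\ref{Bur} gives $(j+1)\delta_1s_j=-j\,\delta_2s_{j+1}$. By induction,
\begin{equation}\label{rec}
\delta_2^{j+1}s_j=(-1)^{j-1}j\,\delta_1^{j-1}\delta_2^2s_1,\qquad j\geq1 .
\end{equation}
If $\delta_2^2s_1=0$, each $s_j$ is therefore a polynomial in $y$ of degree at most $j$.

Let $\zeta_1,\dots,\zeta_\ell$ be the support of $c$. The coefficients of $\prod_i(z-\zeta_i)=z^\ell+\sum_{l<\ell}q_lz^l$ satisfy
\[
s_{j+\ell}+\sum_{l<\ell}q_l\,s_{j+l}=0,\qquad j=0,\dots,\ell-1 .
\]
The determinant of this system is $\prod_ic(\zeta_i)\prod_{i<i'}(\zeta_i-\zeta_{i'})^2\neq0$. Thus the $q_l$ belong to $\mathbb L$, and the support is a union of conjugacy classes over $\mathbb L$.

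An automorphism of the splitting field over $\mathbb L$ permutes the $\zeta_i$ and fixes every $s_j$. The Vandermonde matrix $(\zeta_i^l)$ is invertible, so the weights are determined by the $s_j$. Hence $c$ is constant on each class.

It remains to show that each class is complete. Inversion of the Vandermonde matrix gives
\[
c(\zeta_i)\zeta_i^{\,j}=\sum_{l<\ell}e_{il}\,s_{j+l},
\]
with $e_{il}$ independent of $j$. Let $v$ be a discrete valuation of the splitting field that is trivial on $\mathbb K_0$, and put $v_0=\min(0,v(y))$. Since $v(s_j)\geq jv_0$, one has $jv(\zeta_i)\geq jv_0-C$ for all $j\geq1$, with $C$ fixed. Thus $v(\zeta_i)\geq v_0$.

The sum over a class lies in $\mathbb K_0(y)$ and obeys the same bounds. It has no finite poles, and at most a simple pole at infinity. So it is a polynomial of degree at most one and is annihilated by $\delta_2^2$. This completes the proof.

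\subsection{The Quantization Condition}

Let $c_1$ be the multiplicity function of the given solution for $\lambda_1$. Its values are integers between $0$ and $d$. Since $\lambda_1F_{ab}\neq0$, Eq.~\ref{key} shows that $c_1$ is not a linear combination of indicator functions of complete sets. This leaves two cases.
\begin{enumerate}
\item Some $\zeta$ with $c_1(\zeta)>0$ lies in no complete set. For any function $c$, define $[c]=c(\zeta)$.
\item Otherwise, some complete set contains $\zeta,\zeta'$ with $c_1(\zeta)>c_1(\zeta')$. Define $[c]=c(\zeta)-c(\zeta')$.
\end{enumerate}
In either case the linear functional $[\,\cdot\,]$ vanishes on the indicator function of every complete set. It is integer valued on multiplicity functions, and $d'=[c_1]$ satisfies $1\leq d'\leq d$.

Now take any $\lambda\in\Lambda$, with multiplicity function $c$. By Eq.~\ref{key},
\[
\delta_2^2\sum_\zeta\big(\lambda c_1(\zeta)-\lambda_1c(\zeta)\big)\zeta=0 .
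\]
The previous subsection gives $[\lambda c_1-\lambda_1c]=0$, or
\[
\lambda\,d'=\lambda_1[c].
\]
This proves Eq.~\ref{Lam}. The first part of Result 1 follows with $g_0=|\lambda_1|/(2d')$. If $\Lambda$ has no nonzero element, any $g_0>0$ will do.

For the Coulomb potential put $\rho=\sqrt{R^2+r^2}$ and $u=\rho E-\mathbf x\cdot\xi$. On the null cone
\[
p^\mu\partial_\mu u=\frac{E\,\mathbf x\cdot\xi}{\rho}-E^2=-\frac{E}{\rho}\,u .
\]
This is Eq.~\ref{tr} with $\lambda_1=1/q$ and $d=1$. Hence $d'=1$, and Eq.~\ref{quant} follows. Only a neighborhood of one point with $r\neq0$ was used, so the case $R=0$ is included.

\section{The Mass of the Gauge Boson}\label{MB}

Suppose the mass term of \cite{B1} is supplemented by the usual kinetic term. Away from sources $A$ then obeys the Proca equation $\partial^\nu F_{\nu\mu}+\kappa^2A_\mu=0$. For $\kappa>0$, every nonzero solution is nonintegrable and is subject to Result 1. For the standard solutions more can be said.

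\subsection{A Limit on Growth}

Let $F$ be real analytic and let $g\neq0$ be admissible. On a ball in $M'$ one has $A=A'+\partial\varphi$ with $A'$ analytic, and $e^{\lambda\varphi}u$ solves Eq.~\ref{tr} for $A'$. So $A$ and $u$ may be taken to be analytic.

Fix any $w$ and define $U$ as in Section \ref{NP}. Let $x_0$ be a point of the dense open subset of the ball where $U_*\neq0$. Then $Q$ and the $s_j$ are holomorphic near $x_0$. Restrict them to the complex plane $x_0+y_1a+y_2b$, on which $\delta_i=\partial/\partial y_i$.

\medskip\noindent
\emph{Suppose $F_{ab}$ extends holomorphically to $\{|y_1|<\epsilon\}\times\Sigma$, where $\Sigma\subset\mathbb C$ is open and star shaped about $0$. Then $s_1(0,y)$ extends holomorphically to $\Sigma$, and}
\begin{equation}\label{gr}
\lambda F_{ab}(0,y)=-\partial_y^2s_1(0,y),\qquad|s_1(0,y)|\leq C(1+|y|).
\end{equation}

To see this, combine Eqs.~\ref{key} and \ref{rec} to get
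\[
\delta_2^{j+1}s_j=(-1)^jj\lambda\,\delta_1^{j-1}F_{ab}.
\]
After a decrease of $\epsilon$, repeated integration in $y_2$ extends $s_j$ to the product domain for all $j\leq\deg Q$. Newton's identities then extend the coefficients of $Q$. Eqs.~\ref{Q} and \ref{key} remain valid by analytic continuation.

Let $C_0$ bound the roots of $Q(y_1,0,z)$ for $|y_1|\leq\epsilon/2$. Suppose $Q(0,y,z)=0$ with $y\in\Sigma$ and $|z|>2|y|/\epsilon$. The segment from $(0,y)$ to $(-y/z,0)$ lies in the domain and is parallel to $(1,z)$. By Eq.~\ref{Q}, $Q$ vanishes along it, so $|z|\leq C_0$. Every root therefore satisfies $|z|\leq\max(C_0,2|y|/\epsilon)$, which proves Eq.~\ref{gr}.

\subsection{Waves and Static Sources}

Let $F$ be entire and nonzero. By Eq.~\ref{Fab} and analyticity, $w$ and $x_0$ can be chosen with $F_{ab}(x_0)\neq0$. Take $\Sigma=\mathbb C$. Liouville's theorem makes $s_1(0,y)$ a polynomial of degree at most one. Then Eq.~\ref{gr} gives $F_{ab}(x_0)=0$, a contradiction. This proves the first part of Result 2. By the Paley--Wiener--Schwartz theorem \cite{Ho}, it applies whenever $F$ is nonzero and has a Fourier transform of compact support.

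For the Yukawa potential take $w=1$. Eq.~\ref{Fab} gives
\[
F_{ab}=-2q(x^3+ix^2)\,\frac{(1+\kappa r)e^{-\kappa r}}{r^3}.
\]
Choose $x_0$ with $x_0^3+ix_0^2\neq0$ and $x_0^1\neq x_0^3$. On the line $x_0+yb$ the factor $x^3+ix^2$ is constant, and
\[
r^2=r_0^2+2(x_0^1-x_0^3-ix_0^2)\,y+y^2 .
\]
The two zeros of $r^2$ have a positive product, and their sum has a nonzero real part. So for a suitable sign $\sigma$ they lie in a sector $|\arg(\sigma y)|\leq\gamma<\pi/2$. Outside that sector $r$ continues analytically from $r_0>0$, and $r/y\to-\sigma$ at infinity.

Take a ray with $\gamma<\arg(\sigma y)<\pi/2$. Along it ${\rm Re}\,r\to-\infty$ linearly, so $F_{ab}$ grows exponentially. Let $\Sigma$ be the union of a small disk and a narrow sector about this ray. For small $y_1$ the zeros of $r^2$ stay outside $\Sigma$, so Eq.~\ref{gr} applies. The Cauchy estimates then give $F_{ab}=O(1/|y|)$ on the ray. This contradiction completes the proof of Result 2.

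\section{Quantum Fields with Nonintegrable Scaling}\label{NF}

\subsection{Construction of the Field}\label{CF}

The passage from $\psi$ to $\Theta$ can be reversed. Let $M$ be all of space time, or a double cone whose base lies in the surface $t=0$. Suppose $K$ is time independent, and that $\Theta$ is a smooth, time independent, formally Hermitian spatial differential operator with
\begin{equation}\label{stat}
K\Theta=\Theta K^\dagger,\qquad\langle f,\Theta f\rangle>0
\end{equation}
for all nonzero test functions $f$ on that surface. Let $\mathcal H$ be the completion of these functions in the scalar product $\langle f,\Theta f'\rangle$.

The equation $(\partial_t+iK^\dagger)\phi=G$ is symmetric hyperbolic. Let $\phi_G$ be its retarded solution minus its advanced solution. It is supported in the union of the causal future and past of ${\rm supp}\,G$. Its value $f_G$ at $t=0$ is a test function. Define $\psi(G)$ to be the annihilation operator for $f_G$ on the antisymmetric Fock space over $\mathcal H$.

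If $G=(i\partial_t-K^\dagger)G'$, the retarded and advanced solutions agree. Then $f_G=0$, and requirement 1 holds. By Eq.~\ref{stat}, $\Theta\phi_{G'}$ solves Eq.~\ref{K} for every $G'$. Green's formula therefore gives
\[
\{\psi(G),\psi(G')^*\}=\langle f_G,\Theta f_{G'}\rangle=\int\langle G,\Theta\phi_{G'}\rangle\,dt .
\]
A differential operator does not enlarge supports, so requirement 2 holds. Requirement 3 follows from positivity. The same argument works in any coordinates whose surfaces of constant time are spacelike.

\subsection{A Massless Field in a Coulomb Potential}

Take Eq.~\ref{coul} with $R>0$, $n=1$, $V=0$ and $2gq=\eta=\pm1$. The potential is smooth everywhere, and $F_{0j}=qx^j/\rho^3\neq0$. One has
\[
K=-i\Big(\alpha_j\partial_j+\frac{\eta}{2\rho}\Big).
\]
Define
\[
W=\rho-\eta\,\alpha_jx^j,\qquad\nabla_j=\partial_j+\frac{\eta\alpha_j}{2\rho}.
\]
The matrix $W$ is positive definite, since its eigenvalues are $\rho\pm r$. The anticommutation relations of the $\alpha_j$ give $\eta\{\alpha_j,W\}=-2\rho\,\partial_jW$. As an operator identity this reads
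\begin{equation}\label{DW}
\nabla_jW=-W\nabla_j^\dagger .
\end{equation}

The expansions of $-K^2$ and $\sum_j\nabla_j^2$ agree except for the terms $1/(4\rho^2)$ and $3/(4\rho^2)$. Thus $K^2=-\sum_j\nabla_j^2+1/(2\rho^2)$. With Eq.~\ref{DW} this gives
\begin{equation}\label{K2W}
K^2W=\sum_j\nabla_jW\nabla_j^\dagger+\frac{W}{2\rho^2}.
\end{equation}
The right side is Hermitian and positive definite. In particular $K^2W=W(K^\dagger)^2$. Now set
\begin{equation}\label{Theta}
\Theta=KWK^\dagger+K^2W .
\end{equation}
This operator is positive definite, and
\[
K\Theta=K^2WK^\dagger+K^3W=\Theta K^\dagger .
\]
Section \ref{CF} then gives a local quantum field on all of space time.

By Eq.~\ref{stat}, $e^{-itK^\dagger}$ preserves the scalar product of $\mathcal H$. It extends to a strongly continuous unitary group, whose second quantization implements time translations. Filling the negative energy subspace in the usual way gives a representation with the same anticommutators and a nonnegative Hamiltonian.

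\subsection{A Massive Field in an Accelerated Frame}

Consider a frame with constant proper acceleration $\mathbf a$ and constant angular velocity $\boldsymbol\omega$, where $\mathbf a\times\boldsymbol\omega\neq0$. Its coordinates $(\tau,\mathbf X)$ cover a tube in Minkowski space, and the surfaces of constant $\tau$ are spacelike hyperplanes. An orthonormal coframe is
\[
e^0=N\,d\tau,\qquad e^j=dX^j+(\boldsymbol\omega\times\mathbf X)^jd\tau,\qquad N=1+\mathbf a\cdot\mathbf X .
\]
In this frame the free Dirac Hamiltonian is $\frac12\{N,H_0\}-\boldsymbol\omega\cdot\mathbf J$ \cite{HN}. Here $H_0=-i\alpha_j\partial_j+m\gamma^0$, and the total angular momentum $\mathbf J$ commutes with $H_0$.

Choose the scale field
\[
gA=\frac{a_je^j}{2N}=\frac12\,d\log N+\frac{(\mathbf a\times\boldsymbol\omega)\cdot\mathbf X}{2N}\,d\tau .
\]
Its curl at $\mathbf X=0$ is not zero. It adds the term $-\frac i2\alpha_ja_j=\frac12[H_0,N]$ to the Hamiltonian, so
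\[
K=H_0N-\boldsymbol\omega\cdot\mathbf J,\qquad KH_0=H_0K^\dagger .
\]
It follows that $\Theta=KH_0$ is Hermitian and satisfies $K\Theta=\Theta K^\dagger$.

Let $f$ be supported in $|\mathbf X|<\epsilon$. Integration by parts gives $\|f\|\leq\frac23\epsilon\|\partial f\|$, where $\partial f$ is the spatial gradient. Also $\|\partial f\|\leq\|H_0f\|$. Hence $\|\boldsymbol\omega\cdot\mathbf Jf\|\leq2\epsilon|\boldsymbol\omega|\,\|H_0f\|$, and
\[
\langle f,\Theta f\rangle\geq\big(1-\epsilon|\mathbf a|-2\epsilon|\boldsymbol\omega|\big)\|H_0f\|^2 .
\]
This is positive for small $\epsilon$ and $f\neq0$. Section \ref{CF} gives a local quantum field on a small double cone inside the tube. This completes the proof of Result 3.

\section{Discussion}\label{D}

The results sharpen the conclusions of \cite{B1} on the coupling and the mass. For a given nonintegrable field, $g$ is either zero or at least $g_0$ in magnitude. Admissibility depends only on the product $gA$. So if $g\neq0$, a linear space of admissible external fields can contain only integrable ones. The classical fields of a free vector boson do not form such a space. For a massive boson, the wave packets and the static potential of Result 2 are excluded at every nonzero coupling.

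Sen and Leifer \cite{SL2} estimate an imaginary electron charge of about $5\times10^{-22}$ times the real one. In the Coulomb field of a proton this gives $|gq|$ of order $10^{-24}$, which violates Eq.~\ref{quant}. Their Dirac equation in that external field therefore has no local quantum field as a solution, for any choice of scalar product. This does not test their pilot wave rule for probabilities, which lies outside the assumptions made here.

Nonintegrable scaling has generally been regarded as incompatible with ordinary quantum theory; see the account in \cite{SL2}. Section \ref{LQF} confirms this view when the equal time anticommutator contains no derivatives. Result 3 shows that it fails when two derivatives are allowed. The closest earlier constructions appear to be the Debye potential operators of \cite{BCK}. These relate massless Dirac fields to scalar equations with a complex connection.

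Several questions remain open. The field $A$ has been treated as classical and external, and no theory in which it is quantized has been constructed. The number $g_0$ depends on $A$, and no lower bound uniform over all fields is claimed. It is not determined whether values $|2gq|\geq2$ are admissible for Eq.~\ref{coul}. The example with a massive fermion is confined to a bounded region. Whether there is one on all of space time is not settled here.

\begin{thebibliography}{99}
\bibitem{B1} P. Benioff, New gauge field from extension of space time parallel transport of vector spaces to the underlying number systems, arXiv:1008.3134.
\bibitem{B2} P. Benioff, Fiber bundle description of number scaling in gauge theory and geometry, arXiv:1412.1493.
\bibitem{B3} P. Benioff, Local mathematics and scaling field: effects on local physics and on cosmology, arXiv:2204.10369.
\bibitem{SL1} I. Sen and M. Leifer, Local scale invariance in quantum theory: a non-Hermitian pilot-wave formulation, arXiv:2601.03567.
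\bibitem{SL2} I. Sen and M. Leifer, Local scale invariance in quantum theory: experimental predictions, arXiv:2601.07883.
\bibitem{SGH} F. G. Scholtz, H. B. Geyer and F. J. W. Hahne, Ann. Phys. \textbf{213}, 74 (1992).
\bibitem{Kr} D. Krej\v{c}i\v{r}\'{\i}k, Complex magnetic fields: an improved Hardy-Laptev-Weidl inequality and quasi-self-adjointness, arXiv:1802.05586.
\bibitem{PT} C. M. Bender, I. Cavero-Pel\'aez, K. A. Milton and K. V. Shajesh, PT-symmetric quantum electrodynamics, arXiv:hep-th/0501180.
\bibitem{Dirac} P. A. M. Dirac, Proc. Roy. Soc. A \textbf{133}, 60 (1931).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer (1990).
\bibitem{AHT} A. Aoki, T. Houri and K. Tomoda, Rational first integrals of geodesic equations and generalised hidden symmetries, arXiv:1605.08955.
\bibitem{Kru} B. Kruglikov, Rational first integrals and relative Killing tensors, arXiv:2412.04151.
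\bibitem{MN} C. B. Morrey and L. Nirenberg, Comm. Pure Appl. Math. \textbf{10}, 271 (1957).
\bibitem{Wood} J. A. Wood, A simple criterion for local hypersurfaces to be algebraic, Duke Math. J. \textbf{51}, 235 (1984).
\bibitem{HP} G. Henkin and M. Passare, Abelian differentials on singular varieties and variations on a theorem of Lie-Griffiths, Invent. Math. \textbf{135}, 297 (1999).
\bibitem{HN} F. W. Hehl and W.-T. Ni, Inertial effects of a Dirac particle, Phys. Rev. D \textbf{42}, 2045 (1990).
\bibitem{BCK} I. M. Benn, P. Charlton and J. Kress, Debye potentials for Maxwell and Dirac fields from a generalisation of the Killing-Yano equation, arXiv:gr-qc/9610037.
\end{thebibliography}

\end{document}
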